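\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf1}
\newcommand{\Capacity}{\operatorname{Cap}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\title{Small-Gap Probabilities and Polarity\\ for the Dirichlet Liouville Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Cai proved that collisions of the two lowest Dirichlet Liouville
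eigenvalues have zero capacity for the spectral Green-response forms.
We give a short proof for all $0<\gamma<2$. It rests on a static
estimate: in a bounded spectral window, the first gap is smaller than
$\eps$ with probability $O(\eps^{2+\delta})$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The Gaussian response of the Dirichlet Liouville spectrum defines a
diffusion whose state is a finite vector of logarithmic eigenvalues
\cite{CaiMV}. Cai \cite{CaiGap} showed that its first two coordinates
never meet. We derive this theorem from a bound on the probability
that a single sample of the field has a small gap. The exponent in
the bound is larger than two, so an ordinary smooth cutoff around the
diagonal has vanishing energy.

For Liouville Brownian motion and its spectrum see \cite{GRV,BW,Cai},
and for the use of capacity to exclude collisions see \cite{Osada}.
From \cite[Section 3]{CaiGap} we take the idea that a small gap forces
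the two nodal parts of the second eigenfunction onto heavy Whitney
squares which interact weakly through the Green kernel. We prove the
version we need, and assume no result of that paper. The ingredient we
add is an average over one Gaussian coordinate, in the spirit of
Wegner's estimate \cite{Wegner}. It adapts the argument behind the
isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV} and its
continuous version by Beier and V\"ocking \cite{BV}.

Throughout, $D\subset\R^2$ is a bounded connected open set with smooth
boundary, and
\[
 H=H_0^1(D),\qquad
 \langle u,v\rangle_H=\frac1{2\pi}\int_D\nabla u\cdot\nabla v\,dx.
\]
The zero-boundary Gaussian free field $h$ has Cameron--Martin space $H$.
Its covariance is the Green kernel $G(x,z)$, with singularity
$\log(1/|x-z|)$. For $0<\gamma<2$, its Gaussian multiplicative chaos
(GMC) $\mu$ is Wick-normalized, so that $\E\mu$ is Lebesgue measure on
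$D$. The Liouville eigenpairs are defined by
\begin{equation}\label{eq:eigenpairs}
 \langle\phi_i,u\rangle_H=\lambda_i\int_D\phi_iu\,d\mu\quad(u\in H),
 \qquad\int_D\phi_i\phi_j\,d\mu=\delta_{ij},
\end{equation}
and $0<\lambda_1<\lambda_2<\cdots$ almost surely
\cite[Theorem 1.8]{Cai}. Given $N\ge2$, let
\[
 Y_i=\log\lambda_i,\qquad Y=(Y_1,\ldots,Y_N),\qquad g=Y_2-Y_1,
 \qquad\rho=\operatorname{Law}(Y),\qquad S=\supp\rho.
\]
Then $S\subset\{y_1\le y_2\}$, and the collision set
$\Sigma_1=\{y\in S:y_1=y_2\}$ is $\rho$-null.

With $\nabla_h$ the Malliavin gradient and $\Delta_D$ the Dirichlet
Laplacian, the response forms are
\[
 E_s(u,v)=\E\bigl\langle(I-\Delta_D)^{-s}\nabla_h(u(Y)),
                         \nabla_h(v(Y))\bigr\rangle_H,
 \qquad u,v\in C_c^\infty(\R^N)|_S,\quad s\ge0.
\]
Their closures in $L^2(\rho)$ are denoted by $(E_s,F_s)$ for $s>0$ and
by $(E_0^{\min},F_0^{\min})$ for $s=0$. The canonical form is
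$E_*(u,u)=\sup_{s>0}E_s(u,u)$, on the space $F_*$ of those
$u\in\bigcap_{s>0}F_s$ for which the supremum is finite. These forms
are constructed in \cite[Proposition A.6 and Theorem A.18]{CaiMV}.
It is shown there that $E_0^{\min}$ is a regular, strongly local,
conservative Dirichlet form and that $E_*$ is a closed extension of it:
\begin{equation}\label{eq:extension}
 F_0^{\min}\subseteq F_*,\qquad E_*=E_0^{\min}\ \text{ on }F_0^{\min}.
\end{equation}

For either form $(E,F)$, the capacity $\Capacity_{E,1}(A)$ is the
infimum of $E(u,u)+\|u\|_{L^2(\rho)}^2$ over all $u\in F$ with $u\ge1$
$\rho$-almost everywhere on some relatively open neighborhood of $A$
in $S$. We write $X^{\min}$ for a conservative Hunt diffusion on $S$
properly associated with the minimal form, and $\Pp_\pi$ for its law
when started from $\pi$.

\begin{theorem}[Cai \cite{CaiGap}]\label{thm:main}
Let $0<\gamma<2$. Then
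\begin{equation}\label{eq:main-capacity}
 \Capacity_{E_0^{\min},1}(\Sigma_1)=\Capacity_{E_*,1}(\Sigma_1)=0,
\end{equation}
and each probability measure $\pi\ll\rho$ satisfies
\begin{equation}\label{eq:main-process}
 \Pp_\pi\{X^{\min}_1(t)<X^{\min}_2(t)\text{ for all }t\ge0\}=1.
\end{equation}
\end{theorem}

The main step is Proposition~\ref{prop:small-gap}, which provides
$\delta=\delta(\gamma)>0$ such that
\[
 \Pp\{|Y_1|\le m,\ g<\eps\}\le C_m\eps^{2+\delta}.
\]
The inverse-gap moments in \cite[Proposition 4.3]{CaiGap} give the
exponents below $8/\gamma^2-1$, and these can exceed two only when
$\gamma^2<8/3$. That paper reaches all $\gamma<2$ by proving its
estimates uniformly along Gaussian rotations of a heat-smoothed field,
and combining them with concavity of spectral sums, a chaining bound
and a high-frequency estimate. Here one Gaussian coordinate supplies
an extra factor $\eps$, which replaces all of those steps.
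Section~\ref{sec:localization} locates two heavy squares,
Section~\ref{sec:shifts} obtains the extra factor, and
Section~\ref{sec:capacity} deduces the theorem.

\section{Preliminaries}\label{sec:preliminaries}

Fix an integer $m\ge2$ and put $\Omega_m=\{|Y_1|\le m\}$. Positive
constants $c,C$ may depend on $D,\gamma,N,m$ and may change from line
to line. We extend $\mu$ by zero outside $D$, write
$\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner
product and norm of $L^2(\mu)$, and use quasi-continuous versions of
functions in $H$.

The Green operator $Ku(x)=\int_DG(x,z)u(z)\,\mu(dz)$ is the self-adjoint
inverse of the Liouville operator on $L^2(\mu)$; see \cite{BW,Cai}.
Thus
\begin{equation}\label{eq:rayleigh}
 \phi_i=\lambda_iK\phi_i,\qquad
 \|K\|^{-1}=\lambda_1=\inf\{\|u\|_H^2:u\in H,\ \|u\|_\mu=1\}.
\end{equation}
The response formula \cite[Lemma A.5]{CaiMV} identifies $\nabla_hY_i$
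with $-\gamma$ times the Green potential of $\phi_i^2\mu$, so that
\begin{equation}\label{eq:response}
 \|\nabla_hY_i\|_H^2=\gamma^2\langle\phi_i^2,K\phi_i^2\rangle_\mu.
\end{equation}

Put $d(x)=\dist(x,\partial D)$ and $B_x=B(x,d(x)/2)$. The estimate
$G(x,z)\asymp\log(1+d(x)d(z)/|x-z|^2)$ of \cite[Theorem 6.23]{CZ}
implies
\begin{gather}
 c\,d(x)d(z)\le G(x,z)\le C\,\frac{d(x)d(z)}{|x-z|^2},
 \label{eq:green}\\
 G\ge c\ \text{ on }B_x\times B_x,\qquad
 G(x,\cdot)\le C\ \text{ on }D\setminus B_x.
 \label{eq:green-local}
\end{gather}
Domain monotonicity also gives
\begin{equation}\label{eq:green-log}
 G(x,z)\le\log\frac{\diam D}{|x-z|}.
\end{equation}

Let $W$ be the Whitney partition of $D$ into the maximal half-open
dyadic squares $Q$ whose side $r_Q$ satisfies
$\dist(Q,\R^2\setminus D)\ge8r_Q$. If $x_Q$ is the center of $Q$, then
\begin{equation}\label{eq:whitney}
 8r_Q\le d\le20r_Q\ \text{ on }Q,\qquad
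 Q\subset U_Q:=B(x_Q,4r_Q)\subset B_{x_Q}.
\end{equation}
Since the boundary is smooth,
\begin{equation}\label{eq:whitney-sum}
 \sum_{Q\in W}r_Q^{1+\eta}\le C_\eta\int_Dd(x)^{\eta-1}\,dx<\infty,
 \qquad\eta>0.
\end{equation}

Three standard properties of GMC will be used. First, fix
$1<q<\min\{2,4/\gamma^2\}$ and put
$\kappa=(q-1)(1-\gamma^2q/4)\in(0,1)$. Then
\begin{equation}\label{eq:ball-moment}
 \E\,\mu(B(x,r))^q\le Cr^{2+2\kappa},\qquad x\in D,\quad r>0.
\end{equation}
Here $2+2\kappa=(2+\gamma^2/2)q-\gamma^2q^2/2$ is the usual moment
exponent for the scale-invariant kernel $\log_+(\diam D/|x-z|)$. The
bound passes to $\mu$, uniformly up to the boundary, by
\eqref{eq:green-log} and Kahane's inequality; see
\cite[Section 2]{RV}. Second, the rooted-measure (Girsanov) formula
states that, for measurable $\Phi\ge0$,
\begin{equation}\label{eq:rooted}
 \E\int_D\Phi(x,\mu)\,\mu(dx)
 =\int_D\E\,\Phi\bigl(x,e^{\gamma^2G(x,\cdot)}\mu\bigr)\,dx.
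\end{equation}
Third, for each nonzero $w\in C_c^\infty(D)$, separating the coordinate
of $h$ along $w$ gives a random measure $\mu_0$ with
\begin{equation}\label{eq:shift}
 \mu=e^{\xi w}\mu_0,\qquad
 \xi\sim\mathcal N\bigl(0,\gamma^2/\|w\|_H^2\bigr)
 \ \text{ independent of }\mu_0.
\end{equation}
For the last two properties see \cite[Chapters 2 and 3]{BP} and
\cite{Shamov}.

\section{Localization of a small gap}\label{sec:localization}

All losses in the argument will be powers of the random variable
\[
 \Lambda=\sup_{x\in D}\int_D\bigl(1+G(x,z)^2\bigr)\,\mu(dz).
\]
By its definition and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Lambda}
 \mu(D)\le\Lambda,\qquad
 |Ku(x)|\le\Lambda^{1/2}\|u\|_\mu\quad(x\in D).
\end{equation}
The total mass has a polynomial tail, but this tail disappears in a
spectral window.

\begin{lemma}\label{lem:moments}
For every $p>0$, we have $\E[\Lambda^p;\Omega_m]<\infty$.
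\end{lemma}

\begin{proof}
We begin with $\mu(D)$. By \eqref{eq:green-local} and
\eqref{eq:rayleigh},
\[
 c\,\mu(B_x)^2\le\langle\one_{B_x},K\one_{B_x}\rangle_\mu
 \le\lambda_1^{-1}\mu(B_x),
\]
so on $\Omega_m$ every $B_x$ has mass at most a constant $b$. For an
integer $k\ge1$, let
\[
 T_k=\{(x_1,\ldots,x_k)\in D^k:x_j\notin B_{x_i}\text{ whenever }i<j\}.
\]
If the points are chosen in order, each has to avoid a set of mass at
most $kb$. Hence $\mu^{\otimes k}(T_k)\ge(\mu(D)-kb)_+^k$ on
$\Omega_m$. On the other hand, $k$ applications of \eqref{eq:rooted}
give
\[
 \E\,\mu^{\otimes k}(T_k)
 =\int_{T_k}\exp\Bigl(\gamma^2\sum_{i<j}G(x_i,x_j)\Bigr)
   \,dx_1\cdots dx_k,
\]
and the integrand is bounded by \eqref{eq:green-local}. Therefore
$\E[\mu(D)^k;\Omega_m]<\infty$ for all $k$.

For $j\ge0$, put $r_j=2^{-j}\diam D$ and
$V_j=\sup_{x\in D}\mu(B(x,r_j))$. Each ball in this supremum lies in
one of $Cr_j^{-2}$ fixed balls of radius $2r_j$ centered in $D$. Thus
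\eqref{eq:ball-moment} gives
$\E V_j\le(\E V_j^q)^{1/q}\le Cr_j^{2\kappa/q}$; in particular, $\mu$
has no atoms. Splitting $D$ into dyadic annuli around $x$ and using
\eqref{eq:green-log}, we find that
\[
 \Lambda_k:=\sup_{x\in D}\int_D\bigl(1+G(x,z)^2\bigr)^k\mu(dz)
 \le C_k\sum_{j\ge0}(1+j)^{2k}V_j
\]
has finite mean. H\"older's inequality gives
$\Lambda^k\le\mu(D)^{k-1}\Lambda_k$. Hence
$\Lambda^{k/2}\le\mu(D)^{k-1}+\Lambda_k$, which is integrable on
$\Omega_m$.
\end{proof}

Following \cite[Section 3]{CaiGap}, consider the normalized nodal parts
\[
 f_\pm=(\phi_2)_\pm/\|(\phi_2)_\pm\|_\mu.
\]
They are well defined: since $G>0$, the first eigenfunction has a
strict sign, and orthogonality makes $\phi_2$ change sign. Take
$u=(\phi_2)_\pm$ in \eqref{eq:eigenpairs}, and take positive and
negative parts in $\phi_2=\lambda_2K\phi_2$. This gives
\begin{equation}\label{eq:nodal}
 \|f_\pm\|_H^2=\lambda_2,\qquad
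 f_\pm\le\lambda_2Kf_\pm\quad\mu\text{-a.e.}
\end{equation}
In particular $\langle f_\pm,Kf_\pm\rangle_\mu\ge1/\lambda_2$. Expanding
$\langle f_++f_-,K(f_++f_-)\rangle_\mu\le2/\lambda_1$, we recover Cai's
coupling inequality
\begin{equation}\label{eq:coupling}
 \iint_{D\times D}G(x,z)f_+(x)f_-(z)\,\mu(dx)\mu(dz)
 \le\frac1{\lambda_1}-\frac1{\lambda_2}\le\frac g{\lambda_1}.
\end{equation}

In the next lemma the particular powers of $M$ are unimportant, since
$M$ will be a small power of $1/\eps$.

\begin{lemma}\label{lem:two-squares}
There is a constant $M_0>2$ with the following property. Let
$M\ge M_0$ and $0<\eps<M^{-24}$. On the event
$\Omega_m\cap\{g<\eps,\ \Lambda\le M\}$, there are $Q,R\in W$ such that,
after possibly exchanging $f_+$ and $f_-$,
\begin{gather}
 r_R\le r_Q\le\dist(Q,R),\qquad r_Qr_R\le M^{23}\eps,
 \label{eq:pair}\\
 \mu(Q)\ge M^{-12},\qquad\mu(R)\ge M^{-12},
 \label{eq:heavy}\\
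 \int_Qf_+^2\,d\mu\ge M^{-10},\qquad
 \int_{U_Q}f_-^2\,d\mu<M^{-11}.
 \label{eq:split}
\end{gather}
\end{lemma}

\begin{proof}
On this event $\lambda_2\le e^{m+1}$. We take $M_0$ so large that
$2\lambda_2\le M^{1/2}$ and that each constant below can be absorbed in
one factor $M$. Let $f$ be either $f_+$ or $f_-$. By
\eqref{eq:nodal} and \eqref{eq:Lambda}, we have $f\le M$ $\mu$-almost
everywhere.

Since $\|f\|_\mu=1$ and $\mu(D)\le M$, the set $\{f\ge M^{-1/2}\}$ has
positive mass. So \eqref{eq:nodal} provides $x\in D$ with
$Kf(x)\ge2/M$. Put $\theta=M^{-3/2}$ and
$A=\{z\in D:G(x,z)>\theta\}$. By \eqref{eq:Lambda},
\[
 \frac2M\le K(f\one_A)(x)+\theta\int_Df\,d\mu
 \le M^{1/2}\|f\one_A\|_\mu+\frac1M,
 \qquad\text{whence}\qquad\int_Af^2\,d\mu\ge M^{-3}.
\]
For $z\in A$, \eqref{eq:green} gives
$|x-z|^2\le C\theta^{-1}d(x)d(z)$. Together with
$|d(x)-d(z)|\le|x-z|$, this implies
\[
 c\,\theta\,d(x)\le d(z)\le C\theta^{-1}d(x),\qquad
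 |x-z|\le C\theta^{-1}d(x).
\]
Every Whitney square meeting $A$ thus has side at least $c\,\theta d(x)$
and lies in $B(x,C\theta^{-1}d(x))$. Comparing areas, there are at most
$C\theta^{-4}\le M^7$ such squares. One of them has $f^2\mu$-mass at
least $M^{-10}$.

Let $Q$ and $R$ be the squares obtained for $f_+$ and $f_-$, with the
labels chosen so that $r_R\le r_Q$. As $f_\pm\le M$, we obtain
\eqref{eq:heavy} and
\[
 \int_Qf_+\,d\mu\ge M^{-11},\qquad\int_Rf_-\,d\mu\ge M^{-11}.
\]
Now restrict the integral in \eqref{eq:coupling} to $Q\times R$, where
$G\ge c\,r_Qr_R$, and then to $Q\times U_Q$, where $G\ge c$. This gives
\[
 r_Qr_R\,M^{-22}\le C\eps,\qquad
 M^{-11}\int_{U_Q}f_-\,d\mu\le C\eps.
\]
Hence $r_Qr_R\le M^{23}\eps$ and
$\int_{U_Q}f_-^2\,d\mu\le M^{13}\eps<M^{-11}$. Finally, if
$\dist(Q,R)<r_Q$, then $R\subset U_Q$, and the last bound would
contradict $\int_Rf_-^2\,d\mu\ge M^{-10}$.
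\end{proof}

\section{Gaussian shifts and small-gap probabilities}\label{sec:shifts}

When the gap is small, both $f_+$ and $f_-$ nearly minimize the Rayleigh
quotient. By \eqref{eq:split}, raising the field near $Q$ changes their
quotients at different rates. We show that such a tie can occur only
for a short interval of heights.

For a measure $\nu$ comparable to $\mu$, define $\lambda_1(\nu)$ by the
infimum in \eqref{eq:rayleigh} with $\nu$ in place of $\mu$. Call
$u\in H$ an \emph{$\eps$-minimizer} for $\nu$ if $\int_Du^2\,d\nu=1$ and
$\|u\|_H^2<e^\eps\lambda_1(\nu)$. For $Q\in W$ and $a>0$, write
$\nu\in\mathcal A_Q(\eps,a)$ if $\nu$ has $\eps$-minimizers $u,v$ with
\begin{equation}\label{eq:tie}
 \int_Qu^2\,d\nu>2a,\qquad\int_{U_Q}v^2\,d\nu<a.
\end{equation}
The inequalities are strict, so it suffices to test normalized elements
of a countable subset of $C_c^\infty(D)$ that is dense in $H$. The
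condition is therefore measurable in $\nu$.

\begin{lemma}\label{lem:isolation}
For all $Q,R\in W$ and $\eps,a>0$,
\begin{equation}\label{eq:isolation}
 \E\bigl[\mu(Q)\mu(R)^q;\ \mu\in\mathcal A_Q(\eps,a)\bigr]
 \le C\,\frac\eps a\,\E\bigl[\mu(Q)\mu(R)^q\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Translate and rescale one fixed bump function to obtain
$w\in C_c^\infty(U_Q)$ with $\one_Q\le w\le1$. The Dirichlet integral is
scale invariant in the plane, so $\|w\|_H$ does not depend on $Q$.
Neither does the Gaussian density $\varphi$ of the variable $\xi$ in
\eqref{eq:shift}. Condition on $\mu_0$ and put
\[
 \mu_t=e^{tw}\mu_0,\qquad\ell(t)=\log\lambda_1(\mu_t),\qquad
 J=\{t\in\R:\mu_t\in\mathcal A_Q(\eps,a)\}.
\]
If $u$ is an $\eps$-minimizer for $\mu_s$, we can use it as a test
function for $\mu_t$. Jensen's inequality for the probability measure
$u^2\mu_s$ then gives, for every real $t$,
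\begin{equation}\label{eq:tangent}
 \ell(t)\le\log\|u\|_H^2-\log\int_De^{(t-s)w}u^2\,d\mu_s
 \le\ell(s)+\eps-(t-s)\int_Dwu^2\,d\mu_s.
\end{equation}
Suppose that $s<t$ both lie in $J$. Apply \eqref{eq:tangent} to the
function $u$ of \eqref{eq:tie} for $\mu_s$. Then apply it, with $s$ and
$t$ exchanged, to the function $v$ of \eqref{eq:tie} for $\mu_t$. We get
\[
 \ell(t)\le\ell(s)+\eps-2a(t-s),\qquad
 \ell(s)\le\ell(t)+\eps+a(t-s).
\]
Adding these inequalities shows that $J$ has diameter at most $2\eps/a$.

Let $Z_t=\mu_t(Q)\mu_t(R)^q$. We have $Z_t\le e^{3|t|}Z_0$, and
$e^{3|t|}\varphi(t)$ is bounded. The left side of \eqref{eq:isolation}
therefore equals
\[
 \E\int_JZ_t\,\varphi(t)\,dt\le C\,\frac\eps a\,\E Z_0.
\]
Since $Z_\xi\ge Z_0$ when $\xi\ge0$, independence gives
$\E Z_0\le2\,\E Z_\xi=2\,\E[\mu(Q)\mu(R)^q]$.
\end{proof}

\subsection{The small-gap estimate}

\begin{proposition}\label{prop:small-gap}
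With $\delta=\kappa/4>0$,
\begin{equation}\label{eq:small-gap}
 \Pp\{|Y_1|\le m,\ g<\eps\}\le C\eps^{2+\delta},\qquad0<\eps\le1.
\end{equation}
\end{proposition}

\begin{proof}
Put $M=\eps^{-\kappa/400}$. We may assume that $\eps$ is so small that
$M\ge M_0$; then also $\eps<M^{-24}$. Lemma~\ref{lem:moments} and
Markov's inequality with $p=1200/\kappa$ give
\begin{equation}\label{eq:bad-event}
 \Pp(\Omega_m\cap\{\Lambda>M\})\le C\eps^3.
\end{equation}

Let $\mathcal P$ be the deterministic set of pairs $(Q,R)$ satisfying
\eqref{eq:pair}. For such a pair, \eqref{eq:green} and
\eqref{eq:whitney} give $G\le C$ on $Q\times R$. By \eqref{eq:rooted},
\eqref{eq:ball-moment} and $r_R\le r_Q$,
\begin{equation}\label{eq:pair-moment}
 \begin{split}
 \E\bigl[\mu(Q)\mu(R)^q\bigr]
 &=\int_Q\E\Bigl(\int_Re^{\gamma^2G(x,z)}\mu(dz)\Bigr)^q\,dx\\
 &\le Cr_Q^2\,r_R^{2+2\kappa}\le C(r_Qr_R)^{2+\kappa}.
 \end{split}
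\end{equation}

If $g<\eps$, then $f_\pm$ are $\eps$-minimizers for $\mu$, by
\eqref{eq:nodal}. So on $\Omega_m\cap\{g<\eps,\ \Lambda\le M\}$,
Lemma~\ref{lem:two-squares} yields $(Q,R)\in\mathcal P$ with
$\mu\in\mathcal A_Q(\eps,M^{-11})$ and $\mu(Q)\mu(R)^q\ge M^{-36}$.
Sum over the pairs and apply Lemma~\ref{lem:isolation},
\eqref{eq:pair-moment} and \eqref{eq:whitney-sum}:
\begin{align*}
 \Pp(\Omega_m\cap\{g<\eps,\ \Lambda\le M\})
 &\le M^{36}\sum_{(Q,R)\in\mathcal P}
   \E\bigl[\mu(Q)\mu(R)^q;\ \mu\in\mathcal A_Q(\eps,M^{-11})\bigr]\\
 &\le CM^{47}\eps\sum_{(Q,R)\in\mathcal P}(r_Qr_R)^{2+\kappa}\\
 &\le CM^{47}\eps\,(M^{23}\eps)^{1+\kappa/2}
   \Bigl(\sum_{Q\in W}r_Q^{1+\kappa/2}\Bigr)^2\\
 &\le CM^{100}\eps^{2+\kappa/2}=C\eps^{2+\kappa/4}.
\end{align*}
Adding \eqref{eq:bad-event} proves \eqref{eq:small-gap}.
\end{proof}

\section{Cutoff energy and capacity}\label{sec:capacity}

Choose $\chi\in C_c^\infty((-m,m)^N)$ equal to one on
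$O_m=(1-m,m-1)^N$, and $\omega\in C_c^\infty((-1,1))$ equal to one on
$[-1/2,1/2]$. For $0<\eps\le1$, put
\[
 u_\eps(y)=\chi(y)\,\omega\Bigl(\frac{y_2-y_1}\eps\Bigr).
\]
The restriction of $u_\eps$ to $S$ lies in the core of the minimal form.
It equals one on a relatively open neighborhood of $\Sigma_1\cap O_m$.

\begin{lemma}\label{lem:cutoff}
As $\eps\downarrow0$, we have
$E_0^{\min}(u_\eps,u_\eps)+\|u_\eps\|_{L^2(\rho)}^2\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:rayleigh} and \eqref{eq:Lambda},
$\phi_i^2\le\lambda_i^2\Lambda$. On $\{Y\in\supp\chi\}$, formula
\eqref{eq:response} thus gives
\[
 \|\nabla_hY_i\|_H^2\le\gamma^2\lambda_1^{-1}\int_D\phi_i^4\,d\mu
 \le\gamma^2\lambda_1^{-1}\lambda_i^2\Lambda\le C\Lambda,
 \qquad i\le N.
\]
We have $|u_\eps|+|\nabla u_\eps|\le C/\eps$, and $Y\in\supp u_\eps$
implies both $|Y_1|\le m$ and $g<\eps$. For $p>1$, the chain rule,
H\"older's inequality, Lemma~\ref{lem:moments} and
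Proposition~\ref{prop:small-gap} yield
\[
 E_0^{\min}(u_\eps,u_\eps)+\|u_\eps\|_{L^2(\rho)}^2
 \le C\eps^{-2}\,\E\bigl[1+\Lambda;\ \Omega_m\cap\{g<\eps\}\bigr]
 \le C_p\,\eps^{(2+\delta)(1-1/p)-2}.
\]
The exponent is positive when $p$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Lemma~\ref{lem:cutoff} shows that $\Sigma_1\cap O_m$ has zero capacity
for the minimal form. This holds for every $m\ge2$, and capacity is
countably subadditive \cite[Section 2.1]{FOT}. Hence
$\Capacity_{E_0^{\min},1}(\Sigma_1)=0$. By \eqref{eq:extension}, the
infimum defining the canonical capacity is taken over a larger class
of functions, so it vanishes too. This proves \eqref{eq:main-capacity}.

For a regular Dirichlet form, a set of zero capacity is exceptional for
the associated Hunt process \cite[Theorem 4.2.1]{FOT}. Thus, for
$\rho$-almost every starting point, $X^{\min}$ almost surely avoids
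$\Sigma_1$ at all positive times. Since $\pi\ll\rho$ and
$\rho(\Sigma_1)=0$, it avoids $\Sigma_1$ at all times $t\ge0$,
$\Pp_\pi$-almost surely. The process is conservative, so it stays in
$S\setminus\Sigma_1\subset\{y_1<y_2\}$. This proves
\eqref{eq:main-process}.\qed

\begin{thebibliography}{99}

\bibitem{BV}
R.~Beier and B.~V\"ocking,
Typical properties of winners and losers in discrete optimization,
\emph{SIAM J. Comput.} \textbf{35} (2006), 855--881.

\bibitem{BP}
N.~Berestycki and E.~Powell,
\emph{Gaussian Free Field and Liouville Quantum Gravity},
Cambridge Studies in Advanced Mathematics 220,
Cambridge University Press.

\bibitem{BW}
N.~Berestycki and M.~D.~Wong,
Weyl's law in Liouville quantum gravity,
arXiv:2307.05407.

\bibitem{Cai}
C.~Cai,
Response calculus for spectral simplicity and joint eigenvalue densities,
arXiv:2608.02459.

\bibitem{CaiMV}
C.~Cai,
McKean--Vlasov diffusions from Liouville spectral Green response,
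arXiv:2611.11766.

\bibitem{CaiGap}
C.~Cai,
Polarity of the first Dirichlet Liouville spectral gap,
arXiv:2611.16432.

\bibitem{CZ}
K.~L.~Chung and Z.~Zhao,
\emph{From Brownian Motion to Schr\"odinger's Equation},
Springer, 1995.

\bibitem{FOT}
M.~Fukushima, Y.~Oshima and M.~Takeda,
\emph{Dirichlet Forms and Symmetric Markov Processes},
2nd ed., De Gruyter, 2011.

\bibitem{GRV}
C.~Garban, R.~Rhodes and V.~Vargas,
Liouville Brownian motion,
\emph{Ann. Probab.} \textbf{44} (2016), 3076--3110.

\bibitem{MVV}
K.~Mulmuley, U.~V.~Vazirani and V.~V.~Vazirani,
Matching is as easy as matrix inversion,
\emph{Combinatorica} \textbf{7} (1987), 105--113.

\bibitem{Osada}
H.~Osada,
Non-collision and collision properties of Dyson's model in infinite
dimension and other stochastic dynamics whose equilibrium states are
determinantal random point fields,
\emph{Adv. Stud. Pure Math.} \textbf{39} (2004), 325--343.

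\bibitem{RV}
R.~Rhodes and V.~Vargas,
Gaussian multiplicative chaos and applications: a review,
\emph{Probab. Surv.} \textbf{11} (2014), 315--392.

\bibitem{Shamov}
A.~Shamov,
On Gaussian multiplicative chaos,
\emph{J. Funct. Anal.} \textbf{270} (2016), 3224--3261.

\bibitem{Wegner}
F.~Wegner,
Bounds on the density of states in disordered systems,
\emph{Z. Phys. B} \textbf{44} (1981), 9--15.

\end{thebibliography}

\end{document}
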